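\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\ul}{\underline}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Elastodynamics with mixed stability condition]{A short proof of well-posedness for the free boundary problem in elastodynamics with mixed stability condition}
\author{Claude}
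\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Li, Wang and Zhang: the free boundary problem in incompressible elastodynamics is locally well-posed in $H^s$, for integers $s\ge4$, if every point of the initial surface satisfies the Taylor sign condition or the non-collinearity condition. The solution is obtained by adding a horizontal viscosity to the Lagrangian momentum equation. The resulting problem is semilinear and keeps all the constraints. Uniqueness follows from an $L^2$ estimate.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Presentation of the problem}
An incompressible neo-Hookean medium occupies the region
\[
\Omega_f=\{x=(x',x_3)\in\T^2\times\R:\ -1<x_3<f(t,x')\}
\]
between the bottom $\Gamma^-=\{x_3=-1\}$ and the free surface $\Gamma_f=\{x_3=f(t,x')\}$. Its velocity $u$, its pressure $p$ and the columns $F_j=(F_{1j},F_{2j},F_{3j})$ of its deformation tensor obey
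\begin{equation}\label{eq:els}
\left\{\begin{aligned}
&\pa_tu+u\cdot\na u+\na p=\textstyle\sum_{j=1}^3F_j\cdot\na F_j,\\
&\pa_tF_j+u\cdot\na F_j=F_j\cdot\na u,\\
&\Div u=\Div F_j=0
\end{aligned}\right.\qquad\text{in }\Omega_f.
\end{equation}
With $N_f=(-\na'f,1)$ and $\na'=(\pa_1,\pa_2)$, the boundary conditions are
\begin{equation}\label{eq:bc}
\pa_tf=u\cdot N_f,\quad F_j\cdot N_f=0,\quad p=0\quad\text{on }\Gamma_f,
\qquad u_3=F_{3j}=0\quad\text{on }\Gamma^-.
\end{equation}
We prescribe $(f,u,F)|_{t=0}=(f_0,u_0,F_0)$, where
\begin{equation}\label{eq:ini}
\Div u_0=\Div F_{0j}=0,\qquad F_{0j}\cdot N_{f_0}=0\ \text{ on }\Gamma_{f_0},\qquad u_{03}=F_{03j}=0\ \text{ on }\Gamma^-.
\end{equation}
At each time, including $t=0$, the pressure is the solution of
\begin{equation}\label{eq:p}
\Delta p=\sum_j\tr(\na F_j)^2-\tr(\na u)^2,\qquad p|_{\Gamma_f}=0,\qquad \pa_3p|_{\Gamma^-}=0.
\end{equation}

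\subsection{Backgrounds}
For $F=0$ this is the free boundary Euler problem. It is well-posed under the Taylor sign condition $-N_f\cdot\na p>0$ \cite{Wu,CL,Lin,CS} and can be ill-posed without it \cite{Eb}. For a single column $F_j$ one obtains ideal magnetohydrodynamics. Under the Taylor condition, Gu and Y.~Wang \cite{GYW} constructed solutions of that system, and low regularity theories were developed by Ifrim, Pineau, Tataru and Taylor \cite{IPTT2} and by Hao and Yang \cite{HY}.

In elastodynamics, Hao and D.~Wang \cite{HW} obtained a priori estimates under the Taylor condition. Trakhinin \cite{Tra} showed in the compressible case that two non-collinear columns of $F$ can replace this condition, and Li, Wang and Zhang \cite{LWZ1} proved an incompressible counterpart. Trakhinin also asked whether it is enough to have one of the two conditions at each point.

The two works closest to ours address this question. Gu and F.~Wang \cite{GFW} treat a mixed condition for $H^4$ data on an initially flat slab. They use the scheme of \cite{GYW}, which smooths the flow map on the boundary, adds a correction term to its equation, and solves the linearized smoothed problem by a second approximation. Li, Wang and Zhang \cite{LWZ2} prove Theorem~\ref{thm:main} below. They regularize the boundary value of the pressure, solve the regularized problem by appealing to \cite{LWZ1}, and estimate a second order equation for $f$ through commutators with the Dirichlet--Neumann operator.

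\subsection{Main result}
An underline denotes the trace on $\Gamma_f$, viewed as a function of $x'$. A prime on a vector denotes its first two components. Let $D_{F_j}=\ul{F_j'}\cdot\na'$, and let $\Lambda(F)$ be the least eigenvalue of $\sum_j\ul{F_j'}\otimes\ul{F_j'}$.

\begin{theorem}[Li--Wang--Zhang]\label{thm:main}
Fix an integer $s\ge4$ and open sets $\Gamma^1,\Gamma^2\subset\T^2$ with $\T^2\setminus\Gamma^1\Subset\Gamma^2$. Let $f_0\in H^s(\T^2)$ and $u_0,F_0\in H^s(\Omega_{f_0})$ satisfy \eqref{eq:ini} and, for some $c_0>0$,
\[
|f_0|\le1-2c_0,\qquad -N_{f_0}\cdot\ul{\na p_0}\ge2c_0\ \text{ on }\Gamma^1,\qquad \Lambda(F_0)\ge2c_0\ \text{ on }\Gamma^2.
\]
Then, for some $T>0$, problem \eqref{eq:els}--\eqref{eq:ini} has exactly one solution on $[0,T]$ such that
\begin{itemize}
\item[1.] $f\in L^\infty(0,T;H^s(\T^2))$ and $D_{F_k}f\in L^\infty(0,T;H^{s-1/2}(\T^2))$;
\item[2.] $u,F\in L^\infty(0,T;H^s(\Omega_f))$;
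\item[3.] $|f|\le1-c_0$;
\item[4.] $-N_f\cdot\ul{\na p}\ge c_0$ on $\Gamma^1$;
\item[5.] $\Lambda(F)\ge c_0$ on $\Gamma^2$.
\end{itemize}
\end{theorem}

The further hypothesis $D_{F_{0k}}f_0\in H^{s-1/2}$ of \cite{LWZ2} holds automatically, because $D_{F_k}f=\ul{F_{3k}}$.

Our contribution is a simpler construction. In Lagrangian coordinates the pressure force loses one derivative, but only a horizontal one. We therefore add the horizontal viscosity $\e^2\Delta'v$ to the momentum equation and leave the other evolution equations and the boundary conditions unchanged. The new problem is solved by one contraction argument, without any stability condition. The flow stays exactly incompressible and the columns of $F$ stay exactly tangent to the boundary, so the boundary term in the energy estimate is the same as for $\e=0$. We use no earlier well-posedness theorem for a free boundary problem and no Dirichlet--Neumann operator.

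Several ingredients are borrowed. The energy is that of \cite{GYW,GFW}; it rests on Alinhac's good unknown \cite{Al}, used for free surfaces in \cite{MR}. The recovery of tangential derivatives of the flow map from non-collinear columns follows \cite{GFW}. Horizontal mollifiers come from \cite{CS}, and smoothing through the Piola transform also appears in \cite{HY}. Artificial viscosities of other kinds are common in this subject; see for instance \cite{GYW,WX}. Our uniqueness proof is the relative energy method \cite{Wi} with an interface term weighted by the Taylor coefficient, an idea taken from \cite{IPTT1,IPTT2}.

Section 2 fixes notation and states three standard linear lemmas. Section 3 derives the identities that govern the interface. Section 4 solves the regularized system on a time interval independent of $\e$, and Section 5 completes the proof of Theorem~\ref{thm:main}. The linear lemmas and the smoothing of the data are proved in the Appendix.

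\section{Lagrangian coordinate and basic estimates}

Let $\cS=\T^2\times(0,1)$, with points $y=(y',z)$, top $\Sigma$ and bottom $\Sigma^-$. We write $\|\cdot\|_k$ for the norm of $H^k=H^k(\cS)$. We write $|\cdot|_k$ for the norm of $H^k(\T^2)$, applied to the trace on $\Sigma$ when the function is defined on $\cS$. The symbol $\pa^\alpha$ always denotes a \emph{horizontal} derivative of order exactly $s$, and $\sum_\alpha$ runs over all of these. Repeated coordinate indices are summed. We fix $\chi\in C_c^\infty(\Gamma^2;[0,1])$ with $\chi=1$ on $\T^2\setminus\Gamma^1$.

Sobolev embedding gives $H^i\cdot H^j\subset L^2$ for integers $i,j\ge0$ with $i+j\ge2$. By the Leibniz rule, for $l\le k$,
\begin{equation}\label{eq:prod}
\|ab\|_l\le C\|a\|_k\|b\|_l\quad(k\ge2),\qquad
\|[\pa^\beta,a]b\|_0\le C\|a\|_k\|b\|_{l-1}\quad(k\ge3,\ |\beta|\le l).
\end{equation}
It follows from the chain rule that, for $k\ge3$, composition with a $C^1$ diffeomorphism of class $H^k$, or with its inverse, is bounded on $H^k$. The same is true on $\T^2$.

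Let $H^k_\pm$ be the space with norm $\|(1-\Delta')^{\pm1/2}g\|_k$. Thus $H^k_+=\{g:g,\na'g\in H^k\}$ and $H^k_-=H^k+\pa_1H^k+\pa_2H^k$. The pairing of $H^0_-$ with $H^0_+$ is denoted by $\langle\cdot,\cdot\rangle$. For $k\ge3$ we have
\begin{equation}\label{eq:minus}
\|g\|_{k-1}\le C\|g\|_{H^k_-}\le C\big(\|g\|_{k-1}+\|\pa_zg\|_{H^{k-1}_-}\big),\qquad
\|ab\|_{H^k_-}\le C\|a\|_k\|b\|_{H^k_-}.
\end{equation}
The first chain follows from the definition. For the product estimate, use \eqref{eq:prod} in the identity $\pa^\beta(a\pa_ib)=\pa_i(a\pa^\beta b)-\pa_ia\,\pa^\beta b+[\pa^\beta,a]\pa_ib$, where $i=1,2$ and $|\beta|\le k$.

For a map $\eta:\cS\to\T^2\times\R$, the norms of $\eta$ are those of the periodic function $\eta-(y',0)$. Put $J=\det\na\eta$ and $A=(\na\eta)^{-1}$. We call $\eta$ \emph{$K$-admissible} if $\|\eta\|_s\le K$ and $J\ge1/K$. The Eulerian derivatives are the commuting operators $\pa_i^\eta=A_{ki}\pa_k$, from which we form $\na_\eta$, $\Div_\eta$, $\curl_\eta$ and $\Delta_\eta$. With $\cN=J\na_\eta z=\pa_1\eta\times\pa_2\eta$, Green's formula reads
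\begin{equation}\label{eq:green}
\int_\cS J\,(w\cdot\na_\eta\phi+\phi\Div_\eta w)=\int_\Sigma\phi\,w\cdot\cN-\int_{\Sigma^-}\phi\,w\cdot\cN .
\end{equation}
If $Y$ is $\pa_t$ or a spatial vector field, then
\begin{equation}\label{eq:comm}
[Y,\pa_i^\eta]=-\pa_i^\eta(Y\eta)\cdot\na_\eta,
\end{equation}
because both sides are spatial vector fields with the same action on $\eta$. Moreover,
$[\pa_i^\eta,\Delta']w=-\Delta'A_{ki}\,\pa_kw-2\na'A_{ki}\cdot\na'\pa_kw$. Hence \eqref{eq:prod} and \eqref{eq:minus} give
\begin{equation}\label{eq:visc}
\|[\pa_i^\eta,\Delta']w\|_{H^{s-1}_-}\le C\|A\|_{H^{s-1}_+}\|w\|_s,\qquad
\|[\pa_i^\eta,\Delta']w\|_1\le C\|A\|_3\|w\|_3 .
\end{equation}
For $K$-admissible $\eta$ we have $\|A\|_{s-1}\le C(K)$ and $\|A\|_{H^{s-1}_+}\le C(K)(1+\|\eta\|_{H^s_+})$.

\begin{lemma}\label{lem:dc}
Let $\eta$ be $K$-admissible. There are matrices $P_1,P_2\in H^{s-1}$, bounded by $C(K)$ and Lipschitz in $\eta\in H^s$, such that every vector field $w$ satisfies
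\begin{equation}\label{eq:dz}
\pa_zw=P_1\na'w+P_2(\Div_\eta w,\curl_\eta w).
\end{equation}
For $w\in H^s$,
\begin{equation}\label{eq:dc}
\|w\|_s\le C(K)\Big(\|\Div_\eta w\|_{s-1}+\|\curl_\eta w\|_{s-1}+\sum_\alpha\|\pa^\alpha w\|_0+\|w\|_{s-1}\Big).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:ell}
Let $\eta$ be $K$-admissible and $2\le k\le s$. The operator
\[
L_\eta q=(\Delta_\eta q,\ \cN\cdot\na_\eta q|_{\Sigma^-})
\]
is an isomorphism from $\{q\in H^k:q|_\Sigma=0\}$ onto $H^{k-2}\times H^{k-3/2}(\Sigma^-)$. Both $L_\eta$ and $L_\eta^{-1}$ are bounded by $C(K)$ and are Lipschitz functions of $\eta\in H^s$, with constant $C(K)$.
\end{lemma}

Let $X_j=B_j\cdot\na$, $j=1,2,3$, be time-independent vector fields tangent to $\Sigma$ and $\Sigma^-$. For $W=(W_1,W_2,W_3)$ define
\[
\cL_\e(w,W)=\Big(\pa_tw-\e^2\Delta'w-\sum_jX_jW_j,\ \ (\pa_tW_j-X_jw)_j\Big).
\]

\begin{lemma}\label{lem:lin}
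Let $k\ge3$, $B_j\in H^k$ and $0<\e,T\le1$. Given $g\in L^2(0,T;H^k)$, $g^\flat\in L^2(0,T;H^k_-)$ and initial data in $H^k$, the system $\cL_\e(w,W)=g+(g^\flat,0)$ has a unique solution in $C([0,T];H^k)$. It satisfies
\[
\|(w,W)\|_{L^\infty H^k}+\e\|w\|_{L^2H^k_+}\le C(\|B\|_k)\Big(\|(w,W)(0)\|_k+\|g\|_{L^2H^k}+\e^{-1}\|g^\flat\|_{L^2H^k_-}\Big).
\]
If the data and the right side vanish on $\Sigma^-$, so does the solution.
\end{lemma}

\section{Evolution equation for the free interface}

Let $\eta$ be the flow map of $u$, and put $(v,G,q)=(u,F,p)\circ\eta$. The second equation of \eqref{eq:els} says that the vector fields $X_j=G_j\cdot\na_\eta$ do not depend on time. The system then becomes
\begin{equation}\label{eq:lag}
\pa_t\eta=v,\qquad \cL_0(v,G)=(-\na_\eta q,0),\qquad q|_\Sigma=0,
\end{equation}
together with the constraints
\begin{equation}\label{eq:con}
G_j=X_j\eta,\qquad \Div_\eta v=\Div_\eta G_j=0,\qquad \eta_3+1=v_3=0\ \text{ on }\Sigma^-.
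\end{equation}

The results of this section do not use the momentum equation, so they will apply to the regularized flow. We assume only that $\eta\in H^1(0,T;H^s_+)$ is $K$-admissible, that $v=\pa_t\eta$ and $G$ satisfy \eqref{eq:con}, and that $\|(v,G)\|_s\le K$. Then $\pa_tJ=J\Div_\eta v=0$. Also $X_j=G_j\cdot\na_\eta$ is skew-symmetric in $L^2(J\,dy)$, by \eqref{eq:green} and the tangency of $X_j$.

Fix $\alpha$. Define the good unknown $g^\sharp$ of a function $g$, and the interface variable $\zeta=\zeta_\alpha$, by
\[
\xi=\pa^\alpha\eta,\qquad g^\sharp=\pa^\alpha g-\xi\cdot\na_\eta g,\qquad \zeta=\xi\cdot\cN.
\]
Note that $\xi\in H^1$, and that $g^\sharp\in H^1$ when $g\in H^s_+$. By \eqref{eq:comm}, $\pa_t\cN_i=-\pa_i^\eta v\cdot\cN$. This gives the exact evolution equation
\begin{equation}\label{eq:zeta}
\pa_t\zeta=v^\sharp\cdot\cN .
\end{equation}

\begin{lemma}\label{lem:good}
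For $g\in H^s_+$,
\[
\|g^\sharp\|_0+\|\pa^\alpha\na_\eta g-\na_\eta g^\sharp\|_0+\|\pa^\alpha X_jg-X_jg^\sharp\|_0\le C(K)\|g\|_s .
\]
\end{lemma}

\begin{proof}
The bound for $g^\sharp$ is clear. Applying $\pa^\alpha$ to $\pa_kg=\pa_k\eta\cdot\na_\eta g$ gives
\[
\pa_k\pa^\alpha g=\pa_k\xi\cdot\na_\eta g+\pa_k\eta\cdot\pa^\alpha\na_\eta g+R_k .
\]
Each term of $R_k$ is a product of a derivative of $\na^2\eta\in H^{s-2}$ and a derivative of $\na\na_\eta g\in H^{s-2}$, of total order $s-2$. So $\|R_k\|_0\le C(K)\|g\|_s$. Multiplying by $A_{ki}$, we find
\[
\pa^\alpha\pa_i^\eta g=\pa_i^\eta g^\sharp+\xi\cdot\pa_i^\eta\na_\eta g-A_{ki}R_k ,
\]
and $\|\na_\eta\na_\eta g\|_{L^\infty}\le C(K)\|g\|_4$. This proves the second bound. The third follows from the second, from $X_j=G_j\cdot\na_\eta$, and from \eqref{eq:prod}.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $q\in H^s$ vanish on $\Sigma$, and put $a=-J^{-1}\pa_zq|_\Sigma$. For almost every $t$,
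\begin{align}
\Big|\langle\pa^\alpha\na_\eta q,Jv^\sharp\rangle-\int_\Sigma a\,\zeta\,\pa_t\zeta\Big|&\le C(K)\|q\|_s,\label{eq:pairq}\\
\Big|\langle\pa^\alpha X_jG_j,Jv^\sharp\rangle+\int_\cS J\,G_j^\sharp\cdot X_jv^\sharp\Big|&\le C(K).\label{eq:pairG}
\end{align}
\end{lemma}

\begin{proof}
Fix a time at which $v\in H^s_+$, so that $v^\sharp\in H^1$. The left side of \eqref{eq:pairq} is continuous in $q\in H^s$, since $\pa^\alpha$ maps $H^{s-1}$ to $H^0_-$. After horizontal mollification we may thus assume $q\in H^s_+$.

By Lemma~\ref{lem:good} we may replace $\pa^\alpha\na_\eta q$ with $\na_\eta q^\sharp$. The same lemma and $\Div_\eta v=0$ give $\|\Div_\eta v^\sharp\|_0\le C(K)$. Now apply \eqref{eq:green} and \eqref{eq:zeta}. On $\Sigma$ we have $\pa^\alpha q=0$ and $\na_\eta q=-a\cN$, so $q^\sharp=a\zeta$. On $\Sigma^-$ the vector $\cN$ is vertical and $\xi_3=0$, so $\zeta=0$ and $v^\sharp\cdot\cN=0$. This proves \eqref{eq:pairq}.

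For $g\in H^s_+$, Lemma~\ref{lem:good} and skew-symmetry give
\[
\Big|\langle\pa^\alpha X_jg,Jv^\sharp\rangle+\int_\cS Jg^\sharp\cdot X_jv^\sharp\Big|\le C(K)\|g\|_s .
\]
Letting $g\to G_j$ in $H^s$ yields \eqref{eq:pairG}.
\end{proof}

Non-collinearity enters only through linear algebra. Let $Y_1,Y_2,Y_3\in H^{s-1}(\T^2;\R^2)$ satisfy $\sum_kY_k\otimes Y_k\ge c_0I$ on $\Gamma^2$. Then for every function $g$ on $\T^2$,
\begin{equation}\label{eq:nc}
\chi\na'g=\sum_jm_j\,(Y_j\cdot\na'g),\qquad m_j=\chi\Big(\sum_kY_k\otimes Y_k\Big)^{-1}Y_j ,
\end{equation}
and $|m_j|_{s-1}$ is bounded in terms of $|Y|_{s-1}$, $c_0$ and $\chi$.

\section{$\e$-regularized system}

From now on $C_0$ denotes constants that depend only on the data of Theorem~\ref{thm:main} and on $\chi$. Put $h_0=1+f_0$. The map $\eta_0=(y',-1+zh_0(y'))$ sends $\cS$ onto $\Omega_{f_0}$. Let $\rho_\e$ be a standard nonnegative mollifier in $y'$, supported in $|y'|\le\e$, and set
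\[
h^\e=\rho_\e*h_0\ge2c_0,\qquad \eta_0^\e=(y',-1+zh^\e(y')).
\]
Then $\eta_0^\e\to\eta_0$ in $H^s$ and $\|\eta_0^\e\|_s+\e\|\eta_0^\e\|_{H^s_+}\le C_0$.

\begin{lemma}\label{lem:data}
For $0<\e\le1$ there are $v_0^\e,G_0^\e\in H^s$ and tangent vector fields $X_j=B_j\cdot\na$, with $B_j=B_j^\e\in H^s$ and $B_j'=(G^\e_{0j})'$, such that $(\eta_0^\e,v_0^\e,G_0^\e)$ satisfies \eqref{eq:con} and
\[
\|(v_0^\e,G_0^\e)\|_s+\|B\|_{s-1}\le C_0 .
\]
As $\e\to0$, $(v_0^\e,G_0^\e)\to(u_0,F_0)\circ\eta_0$ in $H^{s-1}$, and $B_j^\e$ converges in $H^{s-1}$.
\end{lemma}

With these vector fields and initial data, the \emph{regularized system} is
\begin{equation}\label{eq:reg}
\pa_t\eta=v,\qquad \cL_\e(v,G)=(-\na_\eta q,0),\qquad q=L_\eta^{-1}(S,0),
\end{equation}
where
\begin{equation}\label{eq:S}
S=\sum_j\tr(\na_\eta G_j)^2-\tr(\na_\eta v)^2+\e^2[\Div_\eta,\Delta']v .
\end{equation}
The last term of $S$ is chosen to keep $\Div_\eta v=0$. A \emph{solution} on $[0,T]$ has $\eta\in H^1(0,T;H^s_+)$ and $(v,G)\in C([0,T];H^s)$, and satisfies \eqref{eq:reg} and \eqref{eq:con}. In particular $J=h^\e$. Its energy is the continuous function
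\[
E(t)=\sup_{[0,t]}\Big(\|(v,G)\|_s^2+\sum_\alpha|\zeta_\alpha|_0^2\Big)+\e^2\int_0^t\|v\|_{H^s_+}^2 .
\]
At $t=0$ we have $\zeta_\alpha=\pa^\alpha h^\e$ on $\Sigma$, so $E(0)\le C_0$.

\begin{proposition}\label{pro:main}
There are $T,\e_0,C>0$ such that, for $0<\e\le\e_0$, the regularized system has a solution on $[0,T]$ with
\[
E(T)+\|(\eta,q)\|_{L^\infty H^s}+\|\pa_t(v,G,q)\|_{L^2H^3}\le C .
\]
\end{proposition}

\subsection{Solvability for fixed $\e$}

\begin{lemma}\label{lem:loc}
Fix $\e$. Let $(\eta,v,G)(0)\in H^s_+\times H^s\times H^s$ satisfy \eqref{eq:con} and $J=h^\e$. Then a solution with these data exists for a time that depends only on $\e$, $\|B\|_s$, $c_0$ and a bound for the norm of the data.
\end{lemma}

\begin{proof}
\emph{The pressure force.} We claim that $(\eta,v,G)\mapsto\na_\eta q$ is bounded and Lipschitz into $H^s_-$, on bounded subsets of $H^s_+\times H^s\times H^s$ on which $\eta$ is $K$-admissible.

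By \eqref{eq:prod} and \eqref{eq:visc}, the map to $S\in H^{s-1}_-\subset H^{s-2}$ has these two properties. By Lemma~\ref{lem:ell}, so does the map to $\na_\eta q\in H^{s-1}$. Since $\na_\eta q$ has divergence $S$ and curl zero, \eqref{eq:dz} gives
\[
\pa_z\na_\eta q=P_1\na'\na_\eta q+P_2(S,0).
\]
By the product estimate in \eqref{eq:minus}, the right side is bounded and Lipschitz in $H^{s-1}_-$. The first estimate in \eqref{eq:minus} proves the claim.

\emph{Contraction.} Consider the Banach space of pairs $(v,G)\in C([0,T];H^s)$ with $v\in L^2(0,T;H^s_+)$ and $v_3|_{\Sigma^-}=0$. For $(v,G)$ in a ball of radius $R$, put $\eta=\eta(0)+\int_0^tv$. Then
\[
\|\eta-\eta(0)\|_{L^\infty H^s_+}\le\sqrt T\,\|v\|_{L^2H^s_+},
\]
so $\eta$ is admissible for small $T$. Define $q$ by \eqref{eq:reg}. Let $(\hat v,\hat G)$ be the solution of $\cL_\e(\hat v,\hat G)=(-\na_\eta q,0)$ with the given data, provided by Lemma~\ref{lem:lin}.

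On $\Sigma^-$ we have $\eta_3=-1$, so $\cN$ is vertical and $\pa_3^\eta q=0$. The third components of $\hat v$ and $\hat G_j$ vanish there initially, and hence for all time by Lemma~\ref{lem:lin}. The $L^2H^s_-$ norm of the source is at most $\sqrt T$ times its $L^\infty H^s_-$ norm, and likewise for differences. By the claim, $(v,G)\mapsto(\hat v,\hat G)$ is therefore a contraction of the ball when $R$ is large and $T$ is small.

\emph{Constraints.} The fixed point satisfies $\pa_t(G_j-X_j\eta)=0$, so $G_j=X_j\eta$. Apply $\Div_\eta$ to \eqref{eq:reg} and use \eqref{eq:comm} with $Y=\pa_t$ and $Y=X_j$. The functions $d=\Div_\eta v$ and $d_j=\Div_\eta G_j$ satisfy
\begin{align*}
\pa_td-\e^2\Delta'd-\sum_jX_jd_j&=S-\Delta_\eta q=0,\\
\pa_td_j-X_jd&=\tr(\na_\eta G_j\na_\eta v)-\tr(\na_\eta v\na_\eta G_j)=0 .
\end{align*}
They vanish initially, so they vanish identically by Lemma~\ref{lem:lin}.
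\end{proof}

\subsection{Stability condition for the regularized system}
In this subsection and the next, $M\ge1$ is a parameter, and we consider a solution on $[0,\tau]$ with
\begin{equation}\label{eq:boot}
E(\tau)\le M^2,\qquad \tau\le T_M,\qquad \e\le\e_0 .
\end{equation}
Constants $C_M$ may depend on $M$, but $C_0$ and $\e_0$ do not. The time $T_M\le1$ is independent of $\e$ and is taken so small that the finitely many quantities $C_M\sqrt\tau$ below are as small as needed. Put
\[
\mu(t)=1+\e\|v(t)\|_{H^s_+},\qquad\text{so that}\qquad \int_0^\tau\mu\le2M\sqrt\tau .
\]

\begin{lemma}\label{lem:stab}
Under \eqref{eq:boot}, there is $c_1>0$, depending only on the data, such that on $[0,\tau]$
\begin{gather}
\|\eta\|_s+\e\|\eta\|_{H^s_+}+\|(v,G)\|_{s-1}\le C_0,\label{eq:low}\\
\|q\|_s\le C_M,\qquad \|\pa_t(v,G)\|_{s-1}+\|\pa_tq\|_3\le C_M\mu,\label{eq:dt}\\
\int_\Sigma a\zeta^2\ge c_1|\zeta|_0^2-C_0M,\qquad a=-J^{-1}\pa_zq|_\Sigma .\label{eq:coer}
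\end{gather}
\end{lemma}

\begin{proof}
Integrating $\pa_t\eta=v$ gives $\|\eta-\eta_0^\e\|_s+\e\|\eta-\eta_0^\e\|_{H^s_+}\le2M\sqrt\tau$. This proves the bounds for $\eta$, and $\eta$ is $C_0$-admissible because $J=h^\e$.

By \eqref{eq:visc} and \eqref{eq:minus}, $\|S\|_{s-2}\le C_M$. Hence $\|q\|_s\le C_M$ by Lemma~\ref{lem:ell}. The equations now give $\|\pa_t(v,G)\|_{s-1}\le C_M\mu$, and integration in time completes \eqref{eq:low}.

By \eqref{eq:prod} and \eqref{eq:visc}, $S$ is a sum of bounded multilinear maps of $A,v,G\in H^3$ with values in $H^1$. Hence $\|\pa_tS\|_1\le C_M\mu$. We have $L_\eta\pa_tq=(\pa_tS,0)-(\pa_tL_\eta)q$, so Lemma~\ref{lem:ell} with $k=3$ completes \eqref{eq:dt}.

The same multilinear bound and Lemma~\ref{lem:ell} show that $q(0)\to p_0\circ\eta_0$ in $H^3$ as $\e\to0$. So $a(0)$ converges uniformly to $-|N_{f_0}|^{-2}N_{f_0}\cdot\ul{\na p_0}$. On $\Gamma^1$ this limit is at least $2c_1$, where $c_1=c_0/\sup|N_{f_0}|^2$. By \eqref{eq:dt}, $|a(t)-a(0)|\le C_M\sqrt\tau$. For small $\e_0$ and $T_M$ we thus have $|a|\le C_0$ everywhere and $a\ge c_1$ on $\Gamma^1$. Therefore
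\begin{equation}\label{eq:a}
a\ge c_1-C_0\chi^2\qquad\text{on }\Sigma .
\end{equation}

On $\Sigma$ we have $X_j=B_j'\cdot\na'$. The traces of $B_j'$ are bounded in $H^{s-1}(\T^2)$ and converge uniformly to $\ul{F_{0j}'}$. For small $\e_0$ we may thus use \eqref{eq:nc} with $Y_j=B_j'$ and $g=\eta$. Since $X_j\eta=G_j$, it gives $|\chi\na'\eta|_{s-1}\le C_0|G|_{s-1}$. The trace inequality $|g|_0^2\le C\|g\|_0\|g\|_1$ and \eqref{eq:low} then yield
\[
|\chi\zeta|_0^2\le C_0\big(|G|_{s-1}^2+|\eta|_{s-1}^2\big)\le C_0\big(\|G\|_{s-1}\|G\|_s+1\big)\le C_0M .
\]
Together with \eqref{eq:a}, this proves \eqref{eq:coer}.
\end{proof}

\subsection{$\e$-independent energy estimate}

\begin{proposition}\label{pro:energy}
Under \eqref{eq:boot}, $E(\tau)\le C_0M$.
\end{proposition}

\begin{proof}
\emph{Horizontal derivatives.} By \eqref{eq:dt}, the time derivatives of $\xi\cdot\na_\eta v$ and $\xi\cdot\na_\eta G_j$ are bounded in $L^2$ by $C_M\mu$. Apply $\pa^\alpha$ to \eqref{eq:reg}, and use Lemma~\ref{lem:good} in the equation for $G_j$. We obtain
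\[
\pa_tv^\sharp=\e^2\Delta'\pa^\alpha v+\sum_j\pa^\alpha X_jG_j-\pa^\alpha\na_\eta q+r,\qquad
\pa_tG_j^\sharp=X_jv^\sharp+r_j,
\]
with $\|r\|_0+\|r_j\|_0\le C_M\mu$. Since $v^\sharp\in L^2H^0_+$ and $\pa_tv^\sharp\in L^2H^0_-$, we have $\frac{d}{dt}\int J|v^\sharp|^2=2\langle\pa_tv^\sharp,Jv^\sharp\rangle$.

Pair the two equations with $Jv^\sharp$ and $JG_j^\sharp$. By \eqref{eq:pairG}, the elastic terms cancel up to an error $C_M$. By \eqref{eq:pairq}, the pressure contributes $-\int_\Sigma a\zeta\pa_t\zeta$ up to an error $C_M$. For the viscous term, \eqref{eq:low} gives $\e\|\na'\xi\|_0\le C_0$, and hence
\[
\e\|\na'(Jv^\sharp)-J\na'\pa^\alpha v\|_0\le C_M .
\]
It follows that
\[
\e^2\langle\Delta'\pa^\alpha v,Jv^\sharp\rangle\le-\e^2\int_\cS J|\na'\pa^\alpha v|^2+C_M\mu .
\]
Since $|\pa_ta|\le C_M\mu$, we arrive at
\[
\frac{d}{dt}\Big(\int_\cS J\big(|v^\sharp|^2+|G^\sharp|^2\big)+\int_\Sigma a\zeta^2\Big)+2\e^2\int_\cS J|\na'\pa^\alpha v|^2\le C_M\mu .
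\]
The expression in parentheses is at most $C_0$ initially. By \eqref{eq:low}, $(v^\sharp,G^\sharp)$ differs from $\pa^\alpha(v,G)$ by at most $C_0$ in $L^2$. Integrating and using \eqref{eq:coer}, we get
\begin{equation}\label{eq:tan}
\sup_{[0,\tau]}\big(\|\pa^\alpha(v,G)\|_0^2+|\zeta_\alpha|_0^2\big)+\e^2\int_0^\tau\|\na'\pa^\alpha v\|_0^2\le C_0M+C_M\sqrt\tau .
\end{equation}

\emph{Curl.} Put $\omega=\curl_\eta v$ and $\omega_j=\curl_\eta G_j$. By \eqref{eq:reg} and \eqref{eq:comm},
\[
\cL_\e\big(\omega,(\omega_j)_j\big)=g+\big(\e^2[\curl_\eta,\Delta']v,\,0\big),
\]
where $g$ is quadratic in $(\na_\eta v,\na_\eta G)$. Thus $\|g\|_{s-1}\le C_M$. By \eqref{eq:visc} and \eqref{eq:low}, $\e\|[\curl_\eta,\Delta']v\|_{H^{s-1}_-}\le C_M$. Lemma~\ref{lem:lin} with $k=s-1$ involves only $\|B\|_{s-1}\le C_0$, and it gives
\begin{equation}\label{eq:curl}
\|(\omega,\omega_1,\omega_2,\omega_3)\|_{L^\infty H^{s-1}}+\e\|\omega\|_{L^2H^{s-1}_+}\le C_0+C_M\sqrt\tau .
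\end{equation}

\emph{Conclusion.} Apply \eqref{eq:dc} to the divergence-free fields $v$ and $G_j$. Apply it also to $\e\pa_iv$ for $i=1,2$. Up to errors bounded in $H^{s-1}$ by $C\e\|\pa_iA\|_{s-1}\|v\|_s\le C_M$, this field has divergence $0$ and curl $\e\pa_i\omega$. These errors, and the lower order term $\e\|v\|_s$, contribute at most $C_M\sqrt\tau$ in $L^2(0,\tau)$. Now \eqref{eq:low}, \eqref{eq:tan} and \eqref{eq:curl} give $E(\tau)\le C_0M+C_M\sqrt\tau$, and the last term is at most $1$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:main}}
Choose $M$ so large that $E(0)$ and the bound $C_0M$ of Proposition~\ref{pro:energy} are both at most $M^2/2$. Put $T=T_M$. By continuity, $E\le M^2/2$ for as long as the solution exists in $[0,T]$. By \eqref{eq:low}, the solution then stays bounded in $H^s_+\times H^s\times H^s$ for fixed $\e$. So repeated use of Lemma~\ref{lem:loc} continues it to $[0,T]$. The remaining bounds follow from \eqref{eq:low} and \eqref{eq:dt}. \qed

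\section{Well-posedness of the original system}

\subsection{Taking the limit $\e\to0$}
By Proposition~\ref{pro:main} and the Arzel\`a--Ascoli theorem, a subsequence of $(\eta,v,G,q)$ converges in $C([0,T];H^3)$. The limit lies in $L^\infty H^s$, and its time derivative lies in $L^2H^3$. Since $\e^2\Delta'v\to0$ and $B_j^\e$ converges, the limit solves \eqref{eq:lag}--\eqref{eq:con}, with tangent fields $X_j$ and with data $\eta_0$ and $(u_0,F_0)\circ\eta_0$.

After decreasing $T$ and $\e_0$, all the maps $\eta(t)$ are as close to $\eta_0$ in $C^1$ as we wish. In particular $\eta'|_\Sigma$ is a diffeomorphism of $\T^2$ and $\cN_3=\det\na'\eta'\ge1/2$. Define $f$ by $\eta_3=f(t,\eta')$ on $\Sigma$. Then $\eta(t)$ is an embedding whose image is bounded by $\Gamma^-$ and $\Gamma_f$, so it is a diffeomorphism onto $\Omega_f$. For the limit, put
\[
(u,F,p)=(v,G,q)\circ\eta^{-1}\in L^\infty(0,T;H^s(\Omega_f)).
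\]
The chain rule turns \eqref{eq:lag}--\eqref{eq:con} into \eqref{eq:els}. Differentiating $\eta_3=f(t,\eta')$ along $\pa_t$ and along $X_j$ gives the conditions on $u$ and $F_j$ at $\Gamma_f$. The other conditions in \eqref{eq:bc} are immediate.

To see that $f\in L^\infty H^s$, it suffices to bound the approximate surfaces uniformly in $H^s$. On $\Sigma$ write $\cN/\cN_3=(-\theta,1)$, so that $\theta=(\na'f)\circ\eta'$. Apply a horizontal derivative $\pa^\beta$ of order $s-1$ to the identity $\pa_i\eta\cdot(-\theta,1)=0$, $i=1,2$. This gives
\[
\pa_i\eta'\cdot\pa^\beta\theta=\cN_3^{-1}\zeta_{\beta+e_i}+R .
\]
Here $R$ is a sum of products of two derivatives, each of order at most $s-2$, of $\na'\eta$ and $\theta$. Both functions are bounded in $H^{s-3/2}(\T^2)$, so each factor is bounded in $H^{1/2}\subset L^4$. Thus $R$ is bounded in $L^2$, and the bound on $E$ shows that $\theta$ is bounded in $H^{s-1}$. Composing with $(\eta'|_\Sigma)^{-1}$, we see that $\na'f$ is bounded in $H^{s-1}$.

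The trace theorem now gives $D_{F_k}f=\ul{F_{3k}}\in L^\infty H^{s-1/2}$. This proves properties 1 and 2. The functions $f$, $\na'f$, $\ul{\na p}$ and $\ul F$ are continuous on $[0,T]\times\T^2$, so properties 3--5 hold after decreasing $T$ once more.

For later use, put $D_t=\pa_t+\ul{u'}\cdot\na'$ and $\fa=-\ul{\pa_3p}$. Since $\fa\circ\eta'=-\pa_3^\eta q$ on $\Sigma$ and $\pa_tq\in L^2H^3$, we have
\begin{equation}\label{eq:Dta}
D_t\fa\in L^2(0,T;L^\infty(\T^2)).
\end{equation}

\subsection{Uniqueness}
Let $(f,u,F,p)$ be the solution just constructed. Let $(\tilde f,\tilde u,\tilde F,\tilde p)$ be another solution with the same data and with properties 1--3. Lemma~\ref{lem:ell}, applied to \eqref{eq:p} with the map $(y',-1+z(1+\tilde f))$, gives $\tilde p\in L^\infty H^s$. By the equations and Sobolev embedding, $\tilde f,\tilde u,\tilde F$ and $f,u,F,\na u,\na F$ are Lipschitz in $(t,x)$, and $\na\tilde p$ and $\na^2p$ are bounded. Constants below depend on the two solutions.

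Put $\psi=\tilde f-f$. Extend each $g\in\{u,F_j,p\}$ to $x_3>f$ by
\[
g=\ul g+(x_3-f)\,\ul{\pa_3g}.
\]
The first derivatives of the extension that occur in \eqref{eq:els} differ from their traces on $\Gamma_f$ by $O(x_3-f)$. So the extended functions satisfy \eqref{eq:els} in $\Omega_{\tilde f}$ up to errors $O(|\psi|)$, supported in the layer $\{f<x_3<\tilde f\}$. On $\Omega_{\tilde f}$ define
\[
w=\tilde u-u,\qquad W_j=\tilde F_j-F_j,\qquad \pi=\tilde p-p,\qquad
\cE=\|(w,W)\|_{L^2(\Omega_{\tilde f})}^2+|\psi|_0^2 .
\]
Then
\begin{equation}\label{eq:diff}
\begin{aligned}
(\pa_t+\tilde u\cdot\na)w-\sum_j\tilde F_j\cdot\na W_j+\na\pi&=O(|w|+|W|+|\psi|),\\
(\pa_t+\tilde u\cdot\na)W_j-\tilde F_j\cdot\na w&=O(|w|+|W|+|\psi|),
\end{aligned}
\end{equation}
while $\Div w$ and $\Div W_j$ are $O(|\psi|)$ and are supported in the layer. Subtracting the boundary conditions, we find on $\Gamma_{\tilde f}$
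\begin{equation}\label{eq:diffbc}
w\cdot N_{\tilde f}=D_t\psi+O(|\psi|),\qquad
W_j\cdot N_{\tilde f}=D_{F_j}\psi+O(|\psi|),\qquad
\pi=\fa\psi+O(\psi^2).
\end{equation}

Multiply \eqref{eq:diff} by $(w,W_j)$ and integrate over $\Omega_{\tilde f}$. The transport and elastic terms produce no boundary contribution, and $w_3=0$ on $\Gamma^-$. The layer has thickness at most $|\psi|$ and $\pi$ is bounded, so $|\int\pi\Div w|\le C|\psi|_0^2$. Since $D_t\psi$ is bounded, \eqref{eq:diffbc} gives
\[
\int_{\T^2}\pi\,w\cdot N_{\tilde f}=\int_{\T^2}\fa\psi\,D_t\psi+O(|\psi|_0^2).
\]
Consequently
\begin{equation}\label{eq:rel}
\frac{d}{dt}\Big(\|(w,W)\|_{L^2(\Omega_{\tilde f})}^2+\int_{\T^2}\fa\psi^2\Big)\le C\big(1+\|D_t\fa\|_{L^\infty}\big)\cE .
\end{equation}

It remains to compensate for the sign of $\fa$ outside $\Gamma^1$. By Green's formula, the $H^{-1/2}$ norm of the normal trace of a vector field is bounded by the $L^2$ norms of the field and of its divergence. Hence \eqref{eq:diffbc} gives
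\[
|D_t\psi|_{-1/2}+\sum_j|D_{F_j}\psi|_{-1/2}\le C\cE^{1/2}.
\]
By property 5 we may use \eqref{eq:nc} with $Y_j=\ul{F_j'}$. The coefficients $m_j$ are Lipschitz, so they are multipliers of $H^{-1/2}$. Thus $|\chi\na'\psi|_{-1/2}\le C\cE^{1/2}$, and therefore $|\chi\psi|_{1/2}\le C\cE^{1/2}$. It follows that
\begin{equation}\label{eq:rel2}
\frac{d}{dt}\int_{\T^2}\chi\psi^2\le2|\chi\psi|_{1/2}|D_t\psi|_{-1/2}+C|\psi|_0^2\le C\cE .
\end{equation}

By property 4, $\fa=-|N_f|^{-2}N_f\cdot\ul{\na p}$ has a positive lower bound on $\Gamma^1$. So $\fa+\lambda\chi$ has a positive lower bound on $\T^2$ when the constant $\lambda$ is large. Adding $\lambda$ times \eqref{eq:rel2} to \eqref{eq:rel} gives a differential inequality for a quantity comparable to $\cE$. Since $\cE(0)=0$, Gronwall's inequality and \eqref{eq:Dta} give $\cE\equiv0$. Theorem~\ref{thm:main} is proved. \qed

\appendix
\section{Linear estimates and smoothing of the data}

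\begin{proof}[Proof of Lemma \ref{lem:dc}]
Let $\nu=\na_\eta z$, so that $|\nu|\ge1/C(K)$. Up to linear combinations of $\na'w$ with coefficients from $A$, we have $\Div_\eta w=\nu\cdot\pa_zw$ and $\curl_\eta w=\nu\times\pa_zw$. The identity
\[
|\nu|^2\pa_zw=\nu\,(\nu\cdot\pa_zw)-\nu\times(\nu\times\pa_zw)
\]
gives \eqref{eq:dz}. The coefficients are rational functions of $\na\eta$ with denominators bounded away from zero, so they have the stated properties in the algebra $H^{s-1}$.

Apply any derivative $\pa^\beta$ of order $s-1$ to \eqref{eq:dz}. By the product rule for $H^{s-2}$, the commutator $[\pa^\beta,P_1]\na'w$ is bounded in $L^2$ by $C(K)\|w\|_{s-1}$. Thus $\pa^\beta\pa_zw$ is controlled by $\pa^\beta\na'w$ and the right side of \eqref{eq:dc}. Induction on the number of vertical derivatives proves \eqref{eq:dc}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ell}]
The matrix $g=JAA^\top$ is bounded in $H^{s-1}$ and uniformly positive. By \eqref{eq:green}, the weak form of $L_\eta q=(S,\gamma)$ is
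\[
\int_\cS g\na q\cdot\na\phi=-\int_\cS JS\phi-\int_{\Sigma^-}\gamma\phi
\qquad\text{for all }\phi\in H^1\text{ with }\phi|_\Sigma=0 .
\]
The Lax--Milgram lemma gives a unique solution in $H^1$. Suppose that the $H^{k-1}$ bound is known. Apply a horizontal derivative $\pa^\beta$ of order $k-1$ to the weak form, taking the last derivative as a difference quotient. By \eqref{eq:prod}, $\|[\pa^\beta,g]\na q\|_0\le C(K)\|q\|_{k-1}$. The differentiated right side is bounded on $H^1$ by $C(K)(\|S\|_{k-2}+\|\gamma\|_{H^{k-3/2}})$. This bounds $\pa^\beta q$ in $H^1$. The other derivatives of order $k$ follow, by induction on the number of vertical derivatives, on solving $\na\cdot(g\na q)=JS$ for $\pa_z^2q$.

The bound and the Lipschitz estimate for $L_\eta$ follow from \eqref{eq:prod}. The Lipschitz estimate for the inverse follows from $L_\eta^{-1}-L_{\tilde\eta}^{-1}=L_\eta^{-1}(L_{\tilde\eta}-L_\eta)L_{\tilde\eta}^{-1}$.
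\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
Since $B_j$ is tangent to the boundary,
\[
\int_\cS(w\,X_jW_j+W_j\,X_jw)=-\int_\cS(\na\cdot B_j)\,wW_j .
\]
The $L^2$ energy estimate therefore gives uniqueness. The system restricts to $\Sigma^-$, and the same estimate there proves the last assertion.

For existence, extend $B_j$, the data and the sources to $\T^2\times\R$ by a higher order reflection and a cutoff in $z$. This extension commutes with $\Delta'$, so it is bounded on $H^k$ and on $H^k_-$. Replace $X_j$ by $R_\delta X_jR_\delta$, where $R_\delta$ is a symmetric mollifier in all variables. The system becomes a bounded perturbation of the horizontal heat equation, and so it is solvable. The identity above and \eqref{eq:prod} give, uniformly in $\delta$,
\begin{multline*}
\frac12\frac{d}{dt}\|(w,W)\|_k^2+\e^2\|w\|_{H^k_+}^2\\
\le C(1+\|B\|_k)\|(w,W)\|_k^2+\|g\|_k\|(w,W)\|_k+\|g^\flat\|_{H^k_-}\|w\|_{H^k_+}.
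\end{multline*}
Young's and Gronwall's inequalities give the stated bound, and a weak limit as $\delta\to0$ solves the system.

By Friedrichs' lemma, $[R_\delta,X_j]$ is uniformly bounded on $H^k$ and tends strongly to zero. Applying the bound to differences of the mollified solution $R_\delta(w,W)$, we see that this family is Cauchy in $C([0,T];H^k)$. So the solution is continuous in time. Finally, restrict it to $\cS$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:data}]
For the map $\eta=(y',-1+zh(y'))$, the Piola transform of a vector field $b$ is
\[
\cP_hb=JAb=(hb',\ b_3-z\,b'\cdot\na'h).
\]
It satisfies $\na\cdot\cP_hb=h\Div_\eta b$. Its third component equals $b\cdot(-\na'h,1)$ on $\Sigma$ and $b_3$ on $\Sigma^-$. For $b=u_0\circ\eta_0$ and $b=F_{0j}\circ\eta_0$, define $b^\e$ by
\[
\cP_{h^\e}b^\e=\rho_\e*\cP_{h_0}b .
\]
Call these fields $v_0^\e$ and $G_{0j}^\e$, and put $B_j=\cP_{h^\e}G^\e_{0j}/h^\e$. Then $X_j\eta_0^\e=G_{0j}^\e$. Horizontal mollification preserves zero divergence and zero boundary values, so \eqref{eq:ini} implies the tangency of $X_j$ and \eqref{eq:con}. The bounds and the convergence in $H^{s-1}$ follow because $H^{s-1}$ is an algebra. Since $h^\e$ is smooth, $B_j\in H^s$ as soon as $b^\e\in H^s$.

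It remains to prove $\|b^\e\|_s\le C_0$. The horizontal part $(b^\e)'=\rho_\e*(h_0b')/h^\e$ is clearly bounded in $H^s$. The vertical part is $b_3^\e=\rho_\e*b_3+zr$, where
\[
r=(b^\e)'\cdot\na'h^\e-\rho_\e*(b'\cdot\na'h_0).
\]
Let $|\beta|\le s$ and $g=\pa^\beta h_0\in L^2$. Up to commutators bounded in $L^2$ by \eqref{eq:prod}, $\pa^\beta r$ equals
\[
\int\na'\rho_\e(y'-x')\cdot\big((b^\e)'(y',z)-b'(x',z)\big)\,g(x')\,dx'+\rho_\e*(g\,\na'\cdot b').
\]
The value $(b^\e)'(y',z)$ is a weighted average of $b'(\cdot,z)$ over the disc of radius $\e$ about $y'$. So the difference in the integrand is at most $2\e\|\na'b\|_{L^\infty}$. Since $\|\na'\rho_\e\|_{L^1}\le C/\e$, the whole expression is bounded in $L^2$ by $C_0$.
\end{proof}

\end{document}
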